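# Weak reflection, Axiom R, and internal reflection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We decide which of the implications $\mathrm{RP}_{\rm internal}\Rightarrow\mathrm{RP}_{\rm IS}\Rightarrow\mathrm{RP}_{\rm IU}\Rightarrow\mathrm{WRP}$ between stationary reflection principles can be reversed. The first two reverse in ZFC, so Fleissner's Axiom R is equivalent to internal reflection. Relative to two supercompact cardinals, the third does not reverse, even under GCH. We also prove in ZFC that $\mathrm{WRP}(\omega_3)$ implies $\mathrm{RP}(\omega_2)$.

## 1. Introduction

A set $B\subseteq[X]^\omega$ *reflects to* $W$ if $|W|=\omega_1\subseteq W$ and $B\cap[W]^\omega$ is stationary in $[W]^\omega$. Each principle below says that for every regular $\theta\ge\omega_2$, every stationary $B\subseteq[H_\theta]^\omega$ reflects to some $W$ with the stated property.

- $\mathrm{WRP}$: no further requirement.
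- $\mathrm{RP}_{\rm Unif}$: $\sup(W\cap\nu)$ has cofinality $\omega_1$ for every regular uncountable $\nu\in W$.
- $\mathrm{RP}_{\rm IU}$: $W\cap[W]^\omega$ is cofinal in $[W]^\omega$.
- $\mathrm{RP}_{\rm IS}$: $W\cap[W]^\omega$ is stationary in $[W]^\omega$.
- $\mathrm{RP}_{\rm internal}$: $B\cap W\cap[W]^\omega$ is stationary in $[W]^\omega$.

The local principle $\mathrm{WRP}(\theta)$ says that every stationary subset of $[\theta]^\omega$ reflects. The principle $\mathrm{RP}(\theta)$ also requires $\operatorname{cf}(\sup W)=\omega_1$, and $\mathrm{RP}$ asserts $\mathrm{RP}(\theta)$ for all regular $\theta\ge\omega_2$.

Clearly
$$\mathrm{RP}_{\rm internal}\Longrightarrow\mathrm{RP}_{\rm IS}\Longrightarrow\mathrm{RP}_{\rm IU}\Longrightarrow\mathrm{WRP}.\tag{1}$$
Whether these implications reverse is an open problem recorded by Cox [4, §6], who traces versions of it to Beaudoin [1], Krueger [12] and [3].

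**Previous results.** Fuchino and Usuba [10] proved that $\mathrm{RP}_{\rm IU}$ is equivalent to Fleissner's Axiom R, and that $\mathrm{RP}_{\rm internal}$ is equivalent to the global form of the strong Chang conjecture $\mathrm{SCC}^{\rm cof}_{\rm gap}$. Krueger [12] and Cox [3] separated the principles in (1) from the stronger principle of reflection to internally club sets. Foreman and Todorčević [9, Corollary 20] derived $\mathrm{RP}_{\rm Unif}$ from simultaneous reflection of three stationary sets. König, Larson and Yoshinobu [11] proved that $\mathrm{WRP}(\omega_2)$ implies $\mathrm{RP}(\omega_2)$ if $2^{\omega_1}=\omega_2$. Krueger [13] showed that this local implication can fail without the arithmetic hypothesis. To my knowledge, none of the three converses in (1) had been decided.

**New results.** We decide all three.

**Theorem A.** *In ZFC, the principles $\mathrm{RP}_{\rm internal}$, $\mathrm{RP}_{\rm IS}$, $\mathrm{RP}_{\rm IU}$ and $\mathrm{RP}_{\rm Unif}$ are equivalent.*

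**Theorem B.** *If ZFC with two supercompact cardinals is consistent, then so is ZFC + GCH together with the following.*

1. *For every regular $\theta\ge\omega_2$, every stationary subset of $[H_\theta]^\omega$ reflects to some $W$ such that $\sup(W\cap\nu)$ has cofinality $\omega_1$ for all regular $\nu\ge\omega_3$ in $W\cup\{\theta\}$.*
2. *Some stationary $S\subseteq[H_{\omega_4}]^\omega$ reflects only to sets $W\prec H_{\omega_4}$ for which $\sup(W\cap\omega_2)$ has cofinality $\omega$.*

*In this model WRP and RP hold, and Axiom R fails.*

The next theorem shows that such a set $S$ can never live on $\omega_2$. In particular, Krueger's local separation is incompatible with WRP.

**Theorem C.** *In ZFC, $\mathrm{WRP}(\omega_3)$ implies $\mathrm{RP}(\omega_2)$.*

We do not decide whether WRP implies $\mathrm{RP}(\theta)$ for larger $\theta$ in ZFC.

**Method.** Theorem B builds on an idea of Cox [2]. A countable model $N$ may have no master condition for a chain-shooting poset, because its trace lies in the set being destroyed. Cox adjoins ordinals below $\omega_2$ to $N$, without changing $N\cap\omega_1$, and uses a master condition for the larger model. He obtains these extensions from genericity of $N$ for a quotient $\mathcal P(\omega_2)/J$.

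We take $J$ to be the nonstationary ideal restricted to cofinality $\omega$, and adjoin $\rho=\sup(N\cap\omega_2)$ itself. The original model is then generic over the extended one, for a poset of models whose supremum in $\omega_2$ never exceeds $\rho$ (Lemma 8). This gives reflecting chains along which that supremum is constant.

We also use antichain catching from [8], self-generic structures as in [7], and the familiar technique of adding a nonreflecting set and then destroying it. The games are of the kind used by Veličković [16]. The counting argument in Section 4 adapts Shelah's argument on changing cofinalities while preserving successors [15].

## 2. Preliminaries and proof of Theorem A

For any set $x$, put
$$\delta(x)=\sup(x\cap\omega_1),\qquad\rho(x)=\sup(x\cap\omega_2),\qquad\tau(x)=\sup(x\cap\omega_4).$$
Let $E^\kappa_\omega=\{\alpha<\kappa:\operatorname{cf}\alpha=\omega\}$. Unless otherwise specified, $\theta$ and $\Theta$ are sufficiently large regular cardinals. We use these standard facts.

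- If $B,X\in N\prec H_\theta$ and $N\cap X\in B\subseteq[X]^\omega$, then $B$ is stationary.
- If a set of elementary submodels of a structure reflects to $W$, then $W$ is an elementary submodel.
- If $z\in Z\in N\prec H_\theta$, then $N(z)=\{f(z):f\in N,\ \operatorname{dom}f=Z\}$ is an elementary submodel including $N\cup\{z\}$. For regular $\nu\in N$ with $\nu>|Z|$, we have $\sup(N(z)\cap\nu)=\sup(N\cap\nu)$.

For countable $N$ and a poset $\mathbb Q\in N$, an *$N$-generic sequence* is a descending $\omega$-sequence in $N\cap\mathbb Q$ meeting every dense open set in $N$.

**Lemma 1.** *Let $X$ be uncountable, $B\subseteq[X]^\omega$ stationary, and $\kappa>|B|$ regular. Let $E_a\subseteq E^\kappa_\omega$ be stationary for each $a\in B$. Then stationarily many countable $N\prec H_\Theta$ satisfy $N\cap X\in B$ and $\sup(N\cap\kappa)\in E_{N\cap X}$.*

*Proof.* Let $\mathrm{Sk}$ be the hull operator of a Skolemized expansion of $H_\Theta$ in a countable language. For $a\in B$, consider the game in which, at round $n<\omega$, I plays $\gamma_n<\kappa$ and II plays $\beta_n\in[\gamma_n,\kappa)$. Player II wins if $\mathrm{Sk}(a\cup\{\beta_n:n<\omega\})\cap X=a$. The game is closed, hence determined.

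Suppose I has a winning strategy $\Sigma_a$ for every $a$. Put $\Sigma(s)=\sup_{a\in B}\Sigma_a(s)<\kappa$. Choose a countable $N=\mathrm{Sk}(N)$ closed under $\Sigma$ with $a=N\cap X\in B$. Then II defeats $\Sigma_a$ by playing $\beta_n=\Sigma(\beta_0,\dots,\beta_{n-1})\in N$, a contradiction.

So II has a winning strategy for some $a$. Choose $\alpha\in E_a$ closed under it, with $\mathrm{Sk}(a\cup\alpha)\cap\kappa=\alpha$. Let I play cofinally in $\alpha$. The resulting hull is as required. ∎

**Lemma 2.** *Let $W\prec H_\Theta$, where $\kappa\le\Theta$ are any regular uncountable cardinals. Suppose $\sup(W\cap\nu)$ has uncountable cofinality for $\nu=\kappa$ and for all regular uncountable $\nu\in W\cap\kappa$. Then $\sup a\in W$ for every countable $a\subseteq W\cap\kappa$.*

*Proof.* Suppose $\alpha=\sup a\notin W$. Then $\operatorname{cf}\alpha=\omega$, so $\alpha<\sup(W\cap\kappa)$. The least ordinal $\beta\in W$ above $\alpha$ is a limit, and $\sup(W\cap\beta)=\alpha$. Let $\nu=\operatorname{cf}\beta$, and let $f\in W$ be an increasing cofinal map $\nu\to\beta$. Then $f[W\cap\nu]$ is cofinal in $\alpha$. If $\nu=\omega$, this gives $\alpha=\beta$. Otherwise it gives $\operatorname{cf}\alpha>\omega$. Both are impossible. ∎

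**Proof of Theorem A.** Assume $\mathrm{RP}_{\rm IU}$. By shrinking a given stationary set, we can make the resulting $W$ elementary in $H_\theta$. Let $\nu\in W$ be regular and uncountable. Every countable subset of $W\cap\nu$ is included in a countable $b\in W$, so it is bounded by $\sup(b\cap\nu)+1\in W\cap\nu$. Thus $\mathrm{RP}_{\rm Unif}$ holds.

Now assume $\mathrm{RP}_{\rm Unif}$. Let $\theta\ge\omega_2$ be regular and $B\subseteq[H_\theta]^\omega$ stationary. Choose a regular $\kappa>|B|$ and pairwise disjoint stationary sets $E_a\subseteq E^\kappa_\omega$ for $a\in B$. Let $B'$ be the stationary set given by Lemma 1, restricted to models containing $\kappa$ and $\langle E_a:a\in B\rangle$. Apply $\mathrm{RP}_{\rm Unif}$ to $B'$ to obtain $W\prec H_\Theta$.

If $N\in B'\cap[W]^\omega$, then $\sup(N\cap\kappa)\in W$ by Lemma 2. The set $N\cap H_\theta$ is the unique $a$ for which $E_a$ contains this ordinal. Hence $N\cap H_\theta\in W_0:=W\cap H_\theta$. These traces form a stationary subset of $[W_0]^\omega$ included in $B\cap W_0$. So $\mathrm{RP}_{\rm internal}$ holds, and (1) completes the proof. ∎

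## 3. Proof of Theorem B

### 3.1. The ground model

Let $\kappa_1<\kappa_2$ be supercompact in $V_0$. By the standard preparation, we may assume GCH. Let $V=V_0[G_1][G_2]$ be the extension by $\mathrm{Col}(\omega_1,{<}\kappa_1)*\dot{\mathrm{Col}}(\kappa_1,{<}\kappa_2)$. In $V$, GCH holds, $\kappa_1=\omega_2$ and $\kappa_2=\omega_3$. The following is a standard argument; compare [8].

**Lemma 3.** *In $V$, let $\mu\in\{\omega_1,\omega_2\}$. Let $R$ be a ${<}\mu$-closed poset, $D_i$ $(i<\mu)$ dense sets, and $\dot A$ a name for a stationary subset of $\mu$. Then some filter $F$ meets every $D_i$, and $\{i:\exists r\in F\ (r\Vdash i\in\dot A)\}$ is stationary.*

*Proof.* Write $V=V'[G][K]$ as follows. If $\mu=\omega_1$, take $V'=V_0$, $\kappa=\kappa_1$, $G=G_1$ and $K=G_2$. If $\mu=\omega_2$, take $V'=V_0[G_1]$, $\kappa=\kappa_2$, $G=G_2$ and $K$ trivial. Thus $K$ is generic for a ${<}\kappa$-directed closed poset $\mathbb K$.

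Let $j:V'\to M$ witness a sufficiently high degree of supercompactness of $\kappa$, and let $H$ be $R$-generic over $V$. The Lévy collapse absorbs small ${<}\mu$-closed posets with ${<}\mu$-closed quotient [5, §14]. So a ${<}\mu$-closed extension of $V[H]$ has the form $V'[G^*]$, where $G^*\supseteq G$ is generic for $\mathrm{Col}(\mu,{<}j(\kappa))$ and $K,H\in M[G^*]$. Lift $j$ to $V'[G]$. Force with $j(\mathbb K)$ below a lower bound of $j[K]$, and lift $j$ to $V$.

All forcing after $H$ is ${<}\mu$-closed, so $\dot A^H$ remains stationary. The filter generated by $j[H]$ belongs to the target model and witnesses the image of the desired statement. Apply elementarity. ∎

### 3.2. Adding the set $S$

Work in $V$. Put $\lambda=\omega_4$, fix a bijection $\pi:\lambda\to H_\lambda$, and let $\mathfrak H=(H_\lambda,\in,\pi)$. Fix pairwise disjoint stationary sets $E_\xi\subseteq E^{\omega_3}_\omega$ for $\xi<\omega_1$.

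A *dense family* is a collection $\mathcal D$ of stationary subsets of $E^{\omega_2}_\omega$ such that every stationary subset of $E^{\omega_2}_\omega$ includes a member of $\mathcal D$. By GCH, every dense family belongs to $H_\lambda$. Let $T$ consist of the countable $x\prec\mathfrak H$ such that:

- $\sup(x\cap\omega_3)\in E_{\delta(x)}$;
- $x$ is *self-generic*: for every dense family $\mathcal D\in x$, some $A\in\mathcal D\cap x$ contains $\rho(x)$.

Lemma 7 will show that $T$ is stationary. Call $s\subseteq T$ *skinny* if $\tau$ is injective on $s$. Call $W$ *good* if $\operatorname{cf}\rho(W)=\omega_1$.

We need two ways to certify nonreflection. Let $x\in s\subseteq T$ and $C\subseteq\lambda$. Say that $x$ *follows* $C$ if $\tau(x)\in C$ and $x\cap C$ is unbounded in $\tau(x)$.

For a function $k:C\to\omega_1$, say that $x$ *spoils* $(C,k)$ if $x$ follows $C$ and $k[x\cap C]\subseteq x$.

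For an ordinal $\sigma<\omega_2$, say that $x$ *spoils* $(C,\sigma)$ *in* $s$ if $x$ follows $C$ and:

- (i) $x\subseteq\bigcup\{x'\in s:\tau(x')\in C\cap\tau(x)\}$;
- (ii) $\delta(x)=\operatorname{otp}(C\cap\tau(x))$;
- (iii) $\rho(x)\ne\sigma$.

**Lemma 4.** *Suppose a skinny $s\subseteq T$ reflects to a good $W$. Then $\operatorname{cf}\tau(W)=\omega_1$. If $C$ is club in $\tau(W)$, then every pair $(C,k)$ is spoiled by a member of $s$. If also $\operatorname{otp}C=\omega_1$, then every pair $(C,\sigma)$ is spoiled in $s$ by a member of $s$.*

*Proof.* Let $\langle w_\xi:\xi<\omega_1\rangle$ be a continuous increasing chain of countable sets with union $W$. The set $A=\{\xi:w_\xi\in s,\ \delta(w_\xi)=\xi\}$ is stationary. On $A$, the maps $\xi\mapsto\sup(w_\xi\cap\omega_3)$ and $\xi\mapsto\tau(w_\xi)$ are injective, hence strictly increasing. So $\sup(W\cap\omega_n)$ has cofinality $\omega_1$ for $n=1,2,3,4$. By Lemma 2, every $\tau(w_\xi)$ belongs to $W$.

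For club many $\xi$ we have $\tau(w_\xi)\in C$, so $C\cap W$ is unbounded in $\tau(W)$. Hence there is a club $D$ of $\xi$ such that $w_\xi$ follows $C$ and is closed under the given $k$. If $\operatorname{otp}C=\omega_1$, we can also arrange (ii) on $D$. Since $W$ is good, we can arrange (iii). Take $\xi\in A\cap D$ that is a limit point of $A\cap D$. Then $w_\xi$ also satisfies (i). ∎

Let $\mathbb P$ consist of the pairs $p=(\gamma_p,s_p)$ such that $\gamma_p<\lambda$, the set $s_p\subseteq T$ is skinny, $\tau[s_p]\subseteq\gamma_p$, and $s_p$ reflects to no good set. Put $p'\le p$ if $\gamma_{p'}\ge\gamma_p$ and $s_p=\{x\in s_{p'}:\tau(x)<\gamma_p\}$.

For a descending sequence $\langle p_j\rangle$ of length less than $\lambda$, put $\gamma=\sup_j\gamma_{p_j}$ and $s=\bigcup_js_{p_j}$. Then
$$\text{if $s$ reflects to a good $W$, then $\tau(W)=\gamma$ and $\operatorname{cf}\gamma=\omega_1$.}\tag{2}$$
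Indeed, $\tau(W)\le\gamma$, and $\tau(W)<\gamma_{p_j}$ would give $s\cap[W]^\omega\subseteq s_{p_j}$.

The poset $\mathbb P$ is $\lambda$-strategically closed. The player who moves at even stages, including limits, always plays $(\gamma+1,s)$. At a limit stage, the ordinals $\gamma$ from her earlier moves form a club disjoint from $\tau[s]$. So her move is legal by (2) and Lemma 4.

Thus $\mathbb P$ adds no sequences of ordinals of length less than $\lambda$. Since $|\mathbb P|=\lambda$, it preserves cardinals and GCH. Let $g$ be $\mathbb P$-generic and put $S=\bigcup_{p\in g}s_p$. Our final model is $V[g]$. It has the same $H_\lambda$ and the same $T$ as $V$. The set $S$ is skinny and reflects to no good set.

### 3.3. Two auxiliary posets

Work in $V[g]$, and let $X\supseteq\omega_2$. In both posets below, conditions are sequences $q=\langle(c_i,z_i):i\le\varepsilon\rangle$, ordered by end-extension, where $\langle c_i\rangle$ is strictly increasing and continuous in $\lambda$. Write $C_q=\{c_i:i\le\varepsilon\}$ and $\operatorname{top}(q)=c_\varepsilon$.

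**The poset $\mathbb Q_2(X)$, with $\mu=\omega_2$.** Here $\varepsilon<\omega_2$ and $z_i=(k_i,e_i)\in\omega_1\times X$. We require that no member of $S$ spoils $(C_q,k)$, where $k(c_i)=k_i$.

**The poset $\mathbb Q_1(\mathcal T,\sigma)$, with $\mu=\omega_1$.** Here $\sigma<\omega_2$ and $\mathcal T\subseteq[X]^\omega$ is *suitable*: it is nonempty, it is closed under unions of countable chains, and whenever $y\in\mathcal T$ and $\xi<\omega_1$, some member of $\mathcal T$ includes $y\cup\xi$. We require that:

- $\varepsilon<\omega_1$;
- the sets $z_i=y_i$ form a continuous $\subseteq$-increasing chain in $\mathcal T$, with $i\subseteq y_i$;
- no member of $S$ spoils $(C_q,\sigma)$ in $S$.

In both posets, the prohibition on spoiling restricts only limit entries. Members of $T$ are closed under $\beta\mapsto\beta+\omega_3$, so $\tau[S]$ misses every interval $(\eta,\eta+\omega_3]$. Hence every condition has extensions of arbitrarily large length below $\mu$, and extensions with arbitrarily large top.

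Consequently, if $b$ is the union of an $N$-generic sequence, then $b$ has length $\sup(N\cap\mu)$ and its ordinals $c_i$ are cofinal in $\tau(N)$. Any condition extending $b$ forces $\sup(N\cap\mu)$ into every club of $\mu$ that has a name in $N$.

**Lemma 5 (Transfer).** *Let $\mathbb Q$ be one of these posets, $\dot b$ the name for its generic sequence, and $\mathcal A\subseteq\mathbb Q$. Suppose some $q_0$ forces that $\{i<\mu:\dot b{\restriction}(i+1)\in\mathcal A\}$ meets every club of $\mu$. Then in $V[g]$ there is a sequence $b$ of length $\mu$ such that every $b{\restriction}(i+1)$ belongs to $\mathbb Q$, and stationarily many belong to $\mathcal A$.*

*Proof.* Using a bijection that fixes $\omega_2$ pointwise, assume $X$ is an ordinal. Then every condition of $\mathbb Q$ belongs to $V$. Let $p_0\in g$ force the hypotheses, and let $p_1\le p_0$ be arbitrary. We find an extension of $p_1$ forcing the conclusion.

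In $V$, let
$$R=\{(p,q):p\le p_1,\ \ p\Vdash q\in\dot{\mathbb Q},\ \ q\text{ extends }q_0,\ \ \gamma_p=\operatorname{top}(q)+1\}.$$
This set is dense in $\mathbb P*\dot{\mathbb Q}$ below $(p_1,q_0)$. To see this, extend a given $p$ so that it decides $q$, decides a legal next value $z$, and satisfies $\gamma_p>\operatorname{top}(q)$. Then pass to $((\gamma_p+1,s_p),\,q^\frown(\gamma_p,z))$. Note also that compatible members of $R$ are comparable.

Take a strictly descending sequence $\langle(p_j,q_j)\rangle$ in $R$ of limit length at most $\mu$. Define $\gamma,s$ as in (2), and put $b=\bigcup_jq_j$. We claim that $p^*=(\gamma+1,s)$ belongs to $\mathbb P$.

Otherwise $s$ reflects to a good $W$, with $\tau(W)=\gamma$ of cofinality $\omega_1$. The set $C=\bigcup_jC_{q_j}$ is club in $\gamma$, and it has order type $\omega_1$ if $\mu=\omega_1$. By Lemma 4, some $x\in s$ spoils the relevant pair $(C,k)$ or $(C,\sigma)$. Choose $j$ with $\tau(x)\le\operatorname{top}(q_j)$. Then $p_j$ forces that $q_j$ is not a condition, a contradiction.

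If the sequence has length less than $\mu$, append $(\gamma,z)$ to $b$, where $z=(0,0)$ or $z=\bigcup_iy_i$ as appropriate. Since $p^*$ forces $\gamma\notin\tau[\dot S]$, this gives a lower bound in $R$. So $R$ is ${<}\mu$-closed.

Apply Lemma 3 to the name for $\{i:\dot b{\restriction}(i+1)\in\dot{\mathcal A}\}$ and the dense sets
$$D_i=\{(p,q)\in R:i\in\operatorname{dom}q\text{ and }p\text{ decides whether }q{\restriction}(i+1)\in\dot{\mathcal A}\}.$$
The resulting filter is generated by a descending sequence of length $\mu$. Its associated condition $p^*$ forces that its associated sequence $b$ is as required, since $\mathbb P$ adds no subsets of $\mu$. ∎

### 3.4. Covering, and the stationarity of $S$

**Lemma 6.** *In $V[g]$, let $X\supseteq\omega_2$ and let $B\subseteq[X]^\omega$ be stationary. There are $e:\omega_2\to X$ and a stationary $A\subseteq E^{\omega_2}_\omega$ such that for every $\sigma\in A$, some $y\in B$ satisfies $\rho(y)=\sigma$ and $y\subseteq e[\sigma]$.*

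*Proof.* Let $\mathcal A$ consist of the conditions in $\mathbb Q_2(X)$ whose last index $\sigma$ has this property: some $y\in B$ satisfies $\rho(y)=\sigma$ and $y\subseteq\{e_i:i<\sigma\}$. It suffices to verify the hypothesis of Lemma 5.

Fix a condition $q$ and a name $\dot D$ for a club of $\omega_2$. Choose a countable $M\prec H_\theta$ containing the relevant objects, with $y=M\cap X\in B$. Put $\sigma=\rho(M)$, $\gamma=\tau(M)$ and $\widehat M=\bigcup_{\xi<\omega_1}M(\xi)$.

There is at most one $x\in S$ with $\tau(x)=\gamma$. Suppose it exists and $x\cap\widehat M\cap\lambda$ is unbounded in $\gamma$. Choose $\xi<\omega_1$ so large that $M^+=M(\xi)$ contains $\delta(x)$ and some ordinal $\beta\in x\cap\lambda$ above $\operatorname{top}(q)$. Put $q^+=q^\frown(\beta,(\delta(x),0))$. In all other cases, put $M^+=M$ and $q^+=q$. Either way, $\rho(M^+)=\sigma$ and $\tau(M^+)=\gamma$.

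Let $b$ be the union of an $M^+$-generic sequence below $q^+$. It has length $\sigma$, and every element of $y$ occurs as some $e_i$. All its ordinals $c_i$ belong to $\widehat M$, because conditions have size at most $\omega_1$.

Put $q^*=b^\frown(\gamma,(0,0))$. Only $x$ could prevent $q^*$ from being a condition. If $x$ follows $C_{q^*}$, then we chose $\beta\in x\cap C_{q^*}$ with $k(\beta)=\delta(x)\notin x$. So $q^*$ is a condition. It belongs to $\mathcal A$ and forces $\sigma\in\dot D$. ∎

**Lemma 7.** *$T$ is stationary in $V$, and $S$ is stationary in $V[g]$.*

*Proof.* Work first in $V[g]$.

*Claim.* Let $N\prec H_\theta$ be countable and let $\mathcal D\in N$ be a dense family. For arbitrarily large $\beta<\omega_3$, there is $A\in\mathcal D$ with $\rho(N)\in A$ and $\rho(N(\langle A,\beta\rangle))=\rho(N)$.

Put $Z=\mathcal P(\omega_2)\times\omega_3$. Every function $Z\to\omega_2$ belongs to $H_\lambda$. Say that $y\in[H_\lambda]^\omega$ *accepts* $(A,\beta)$ if $\rho(y)\in A\in\mathcal D$ and $f(A,\beta)<\rho(y)$ for all $f:Z\to\omega_2$ in $y$. Let $B$ consist of those $y$ for which there is $\beta_y<\omega_3$ such that $y$ accepts no pair with $\beta\ge\beta_y$.

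If the claim fails, then $N\cap H_\lambda\in B\in N$, so $B$ is stationary. Lemma 6 gives $e$, a stationary set $A_0$, and witnesses $y_\sigma\in B$ for $\sigma\in A_0$. Choose $A\in\mathcal D$ with $A\subseteq A_0$, and choose $\beta<\omega_3$ above every $\beta_{y_\sigma}$. For club many $\sigma$, every $f:Z\to\omega_2$ in $e[\sigma]$ satisfies $f(A,\beta)<\sigma$. For such a $\sigma\in A$, the set $y_\sigma$ accepts $(A,\beta)$. This contradiction proves the claim.

Given $F:H_\lambda^{<\omega}\to H_\lambda$, choose a countable $N_0\prec H_\theta$ containing $F$ and $\pi$. By Lemma 1 with $X=\omega_1$, there is a countable $M\prec H_\Theta$ containing $N_0$ and $H_\theta$, with $\sup(M\cap\omega_3)\in E_{\delta(M)}$.

Build an increasing chain of countable models $N_n\prec H_\theta$, each belonging to $M$, with $\rho(N_n)=\rho(N_0)$. At each step, apply the claim inside $M$ or adjoin a countable ordinal from $M$. By bookkeeping, we arrange that the union $N\subseteq M$ satisfies $\delta(N)=\delta(M)$ and $\sup(N\cap\omega_3)=\sup(M\cap\omega_3)$, and that every dense family in $N$ is treated. Then $N\cap H_\lambda$ belongs to $T$ and is closed under $F$. So $T$ is stationary in $V[g]$, and hence in $V$.

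Now work in $V$. Given $p\in\mathbb P$ and a name $\dot F$ for a function $H_\lambda^{<\omega}\to H_\lambda$, choose a countable $N\prec H_\theta$ containing $\mathbb P,p,\dot F$, with $x=N\cap H_\lambda\in T$. Take an $N$-generic sequence below $p$, with $\gamma,s$ as in (2). Then $\gamma=\tau(x)$ has cofinality $\omega$, so $(\gamma+1,s\cup\{x\})$ is a condition. It forces that $x\in\dot S$ and that $x$ is closed under $\dot F$. ∎

This proves clause 2 of Theorem B. For the rest of Section 3, work in $V[g]$.

### 3.5. Adjoining the supremum

Fix a cardinal $\Omega>\lambda$ of cofinality $\omega$. By GCH it is a strong limit. Let $\mathfrak A$ be $(H_\Omega,\in)$ expanded by a wellorder. For $\sigma<\omega_2$, put
$$\mathcal T_\sigma=\{y\prec\mathfrak A:y\text{ is countable and }\rho(y)\le\sigma\}.$$
Taking the Skolem hull of $y\cup\xi$, for $y\prec\mathfrak A$ and $\xi<\omega_1$, does not change $\rho(y)$. So $\mathcal T_\sigma$ is suitable whenever it is nonempty.

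**Lemma 8.** *Let $N\prec H_\theta$ be countable, with $\mathfrak A\in N$ and $N\cap H_\lambda\in T$. Put $\rho=\rho(N)$ and $N'=N(\rho)$.*

*(a) $N'\cap\rho=N\cap\rho$. In particular, $\delta(N')=\delta(N)$.*

*(b) If $D\in N'$ is a $\subseteq$-cofinal subset of $\mathcal T_\rho$, then some $y\in D\cap N'$ is a subset of $N$.*

*Proof.* (a) Every element of $N'\cap\rho$ has the form $f(\rho)$ for a regressive $f\in N$ on $\omega_2$. The stationary subsets of $E^{\omega_2}_\omega$ on which $f$ is constant form a dense family in $N$. By self-genericity, one of them belongs to $N$ and contains $\rho$. So $f(\rho)\in N$.

(b) Write $D=d(\rho)$, where $d\in N$ and $d(\sigma)$ is cofinal in $\mathcal T_\sigma$ for every $\sigma<\omega_2$. Let $\mathcal D\in N$ consist of the stationary $A\subseteq E^{\omega_2}_\omega$ for which some $e:\omega_2\to H_\Omega$ satisfies
$$\forall\sigma\in A\ \ \exists y\in d(\sigma)\quad y\subseteq e[\sigma].$$

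We show that $\mathcal D$ is a dense family. Let $A_0\subseteq E^{\omega_2}_\omega$ be stationary. By Lemma 6, it suffices to show that
$$B=\{y:\rho(y)\in A_0\text{ and }y\in d(\rho(y))\}$$
is stationary in $[H_\Omega]^\omega$. Given $F:H_\Omega^{<\omega}\to H_\Omega$, choose a countable $M\prec H_\theta$ containing $F$ and $\mathfrak A$, with $\sigma=\rho(M)\in A_0$. Choose $y\in d(\sigma)$ including $M\cap H_\Omega$. Then $\rho(y)=\sigma$, so $y\in B$.

Let $\langle\Omega_n:n<\omega\rangle\in M$ be a sequence of cardinals cofinal in $\Omega$. Each partial function $F\cap(H_{\Omega_n}\times H_{\Omega_n})$ belongs to $M\cap H_\Omega$, and hence to $y$. Their union is $F$, so $y$ is closed under $F$. Thus $\mathcal D$ is dense.

By self-genericity, choose $A\in\mathcal D\cap N$ containing $\rho$, with a witness $e\in N$. By elementarity, some $y\in d(\rho)\cap N'$ is included in $e[\rho]$. Since $y$ is countable,
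$$y\subseteq N'\cap e[\rho]=e[N'\cap\rho]=e[N\cap\rho]\subseteq N.\qquad∎$$

### 3.6. Gaps

The next lemma handles models whose trace is not in $S$.

**Lemma 9.** *Let $x\subsetneq m$ be countable elementary submodels of $\mathfrak H$ with $\delta(x)=\delta(m)$ and $\tau(x)=\tau(m)$. There is $\kappa\in\{\omega_2,\omega_3\}$ such that $\sup(x\cap\beta)<\sup(m\cap\beta)$ for every $\beta\in m\cap\lambda$ of cofinality $\kappa$.*

*Proof.* Suppose the two models have equal suprema in both $\omega_2$ and $\omega_3$. Using surjections in $x$ from $\omega_n$ onto ordinals below $\omega_{n+1}$, we get $x\cap\omega_{n+1}=m\cap\omega_{n+1}$ successively for $n=1,2,3$. Applying $\pi$ gives $x=m$, a contradiction. So there is a largest $\kappa\in\{\omega_2,\omega_3\}$ with $\sup(x\cap\kappa)<\sup(m\cap\kappa)$.

Suppose $\beta\in m\cap\lambda$ has cofinality $\kappa$ and $x\cap\beta$ is cofinal in $m\cap\beta$. The least ordinal $\beta'\in x$ with $\beta'\ge\beta$ is a limit. Put $\nu=\operatorname{cf}\beta'\le\omega_3$, and choose a strictly increasing cofinal $f:\nu\to\beta'$ in $x$. Let $\nu_0=\{i<\nu:f(i)<\beta\}$, an ordinal in $m$.

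We have $x\cap\nu\subseteq\nu_0$, and $f[x\cap\nu]$ is cofinal in $m\cap\beta$. Hence $x\cap\nu$ is cofinal in $m\cap\nu_0$. By elementarity of $m$, the set $f[\nu_0]$ is cofinal in $\beta$, so $\operatorname{cf}\nu_0=\kappa$.

If $\nu_0=\nu$, then $\nu=\kappa$ and $x\cap\kappa$ is cofinal in $m\cap\kappa$, a contradiction. If $\nu_0<\nu$, then $\nu>\kappa$ and $\sup(x\cap\nu)\le\nu_0<\sup(m\cap\nu)$. This contradicts the maximality of $\kappa$. ∎

### 3.7. Every stationary set reflects

Let $B\subseteq[H_\Omega]^\omega$ be stationary. Call a condition $\langle(c_i,y_i):i\le\varepsilon\rangle$ *successful* if $y_\varepsilon\in B$ and
$$\sup(y_i\cap\nu)<\sup(y_\varepsilon\cap\nu)\quad\text{whenever }i<\varepsilon\text{ and }\nu\in y_i\text{ is regular with }\nu\ge\omega_3.$$
We find a poset $\mathbb Q_1(\mathcal T,\sigma)$ whose successful conditions satisfy the hypothesis of Lemma 5. At least one of the following cases holds.

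**Case 1: stationarily many $y\in B$ satisfy $y\cap H_\lambda\notin S$.**

Use $\mathbb Q=\mathbb Q_1([H_\Omega]^\omega,0)$. Fix $q\in\mathbb Q$ and a name $\dot D$ for a club of $\omega_1$. Choose a countable $M\prec H_\theta$ containing the relevant objects, including $S$ and $\pi$, with $M\cap H_\Omega\in B$ and $m=M\cap H_\lambda\notin S$.

If $b$ is the union of an $M$-generic sequence below $q$, consider
$$q^*=b^\frown(\tau(m),\,M\cap H_\Omega).$$
If $q^*$ is a condition, then it is successful and forces $\delta(m)\in\dot D$, as required.

It can fail to be a condition only if the unique $x\in S$ with $\tau(x)=\tau(m)$ exists and spoils $(C_{q^*},0)$. In that event, (i) gives $x\subseteq m$, because the ordinals $c_i$ of $b$ lie in $M$ and $S\in M$ is skinny. Also (ii) gives $\delta(x)=\delta(m)$, and $x\ne m$ because $m\notin S$. So we may assume that $x$ and $m$ satisfy the hypotheses of Lemma 9. Let $\kappa$ be as in that lemma. We choose the generic sequence so that $x$ does not follow $C_{q^*}$.

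Let $r\in M\cap\mathbb Q$, and let $D\in M$ be dense open. In $M$, choose for each $\eta\in(\operatorname{top}(r),\lambda)$ an extension $r_\eta\in D$ of $r$ whose first new ordinal is $\eta$. Choose $\beta\in M\cap\lambda$ of cofinality $\kappa$, above $\operatorname{top}(r)$ and closed under $\eta\mapsto\operatorname{top}(r_\eta)$. By Lemma 9, there is $\eta\in M\cap\beta$ above both $\operatorname{top}(r)$ and $\sup(x\cap\beta)$. Then $r_\eta\in D\cap M$, and
$$C_{r_\eta}\setminus C_r\subseteq[\eta,\beta)$$
is disjoint from $x$. Iterating this step gives an $M$-generic sequence with $x\cap C_{q^*}\subseteq C_q$. So $q^*$ is a condition.

**Case 2: stationarily many $y\in B$ satisfy $y\cap H_\lambda\in S$.**

Put $\mathbb Q^\sigma=\mathbb Q_1(\mathcal T_\sigma,\sigma)$ whenever $\mathcal T_\sigma\ne\emptyset$. Suppose none of these posets satisfies the hypothesis of Lemma 5. Choose $\mathbb Q^\sigma$-names $\dot D_\sigma$ for clubs of $\omega_1$ containing no $i$ for which $\dot b{\restriction}(i+1)$ is successful.

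Choose a countable $N\prec H_\theta$ containing $\mathfrak A$, $S$ and the sequence of these names, with $N\cap H_\Omega\in B$ and $x=N\cap H_\lambda\in S$. Put $\rho=\rho(N)$ and $N'=N(\rho)$. Then $N\cap H_\Omega\in\mathcal T_\rho$, and both $\mathbb Q^\rho$ and $\dot D_\rho$ belong to $N'$.

Call $q\in\mathbb Q^\rho\cap N'$ *inner* if its last set is included in $N$. For example, the one-entry condition $\langle(0,\mathrm{Sk}^{\mathfrak A}(\emptyset))\rangle$ is inner.

*Claim.* If $q$ is inner, $a\in N\cap H_\Omega$, and $D\in N'$ is dense open in $\mathbb Q^\rho$, then $q$ has an inner extension in $D$ whose last set contains $a$.

Let $y_\varepsilon$ be the last set of $q$. By Lemma 8(a), $\varepsilon<\delta(N)$. Hence
$$y^+=\mathrm{Sk}^{\mathfrak A}(y_\varepsilon\cup\{a\}\cup(\varepsilon+1))$$
belongs to $N'$ and is included in $N$. Append $(\operatorname{top}(q)+1,y^+)$ to obtain an inner condition $q^+$. Let $D^*\in N'$ consist of the $z\in\mathcal T_\rho$ such that either

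- $z$ is the last set of an extension of $q^+$ in $D$, or
- no member of $\mathcal T_\rho$ includes $z\cup y^+$.

The set $D^*$ is cofinal in $\mathcal T_\rho$. Indeed, if the second alternative fails for $z$, append to $q^+$ a member of $\mathcal T_\rho$ including $z\cup y^+\cup(\varepsilon+2)$, and then extend into $D$.

Lemma 8(b) gives $z\in D^*\cap N'$ with $z\subseteq N$. Since $z\cup y^+\subseteq N\cap H_\Omega\in\mathcal T_\rho$, the first alternative holds. By elementarity, it has a witness in $N'$. This proves the claim.

Use the claim to build an $N'$-generic sequence of inner conditions whose sets exhaust $N\cap H_\Omega$. Its union $b$ has length $\delta(N')=\delta(N)$, and its ordinals $c_i$ are cofinal in $\tau(N')=\tau(x)$. Put
$$q^*=b^\frown(\tau(x),\,N\cap H_\Omega).$$
Since $S$ is skinny, only $x$ could spoil $(C_{q^*},\rho)$. But $\rho(x)=\rho$, so (iii) fails. Thus $q^*\in\mathbb Q^\rho$.

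Every set $y_i$ in $b$ belongs to $N'$ and is included in $N$. So for regular $\nu\in y_i$ with $\nu\ge\omega_3$,
$$\sup(y_i\cap\nu)<\sup(N'\cap\nu)=\sup(N\cap\nu).$$
Hence $q^*$ is successful. It also forces $\delta(N)\in\dot D_\rho$, contradicting the choice of $\dot D_\rho$.

**Conclusion.** In either case, Lemma 5 gives a continuous chain $\langle y_i:i<\omega_1\rangle$ in $V[g]$, with $i\subseteq y_i$ and stationarily many successful stages. So $B$ reflects to $W=\bigcup_iy_i$. For regular $\nu\in W$ with $\nu\ge\omega_3$, the sequence $\sup(y_i\cap\nu)$ is not eventually constant. Thus $\sup(W\cap\nu)$ has cofinality $\omega_1$.

Given any regular $\theta\ge\omega_2$ and stationary $B_0\subseteq[H_\theta]^\omega$, take $\Omega>\theta$ and apply this to
$$B=\{y\in[H_\Omega]^\omega:\theta\in y,\ y\cap H_\theta\in B_0\}.$$
Then $W\cap H_\theta$ witnesses clause 1 of Theorem B.

Clause 1 gives WRP, and $\mathrm{RP}(\theta)$ for all regular $\theta\ge\omega_3$. Theorem C gives $\mathrm{RP}(\omega_2)$. Clause 2 refutes $\mathrm{RP}_{\rm Unif}$, and therefore $\mathrm{RP}_{\rm IU}$ and Axiom R. ∎

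## 4. Proof of Theorem C

Assume $\mathrm{WRP}(\omega_3)$. Then $\mathrm{WRP}(\omega_2)$ holds, which implies $2^\omega\le\omega_2$ by a theorem of Todorčević (see [6, §3]). Suppose a stationary $S\subseteq[\omega_2]^\omega$ witnesses the failure of $\mathrm{RP}(\omega_2)$. We have $|S|\le\omega_2$. We may assume that each $a\in S$ has no maximum and that $a\cap\omega_1$ is a limit ordinal.

**Step 1.** *If $N\prec H_\theta$ is countable, $S\in N$ and $N\cap\omega_2\in S$, then $\delta(N(\rho(N)))=\delta(N)$.*

Otherwise some $h:\omega_2\to\omega_1$ in $N$ has $h(\rho(N))\ge\delta(N)$. Then $\{a\in S:h(\sup a)\ge\delta(a)\}$ is stationary, so it reflects to some $W$. By the choice of $S$, the ordinal $\sup W$ has cofinality $\omega$. Hence club many $a\in[W]^\omega$ satisfy $\sup a=\sup W$ and $\delta(a)>h(\sup W)$, a contradiction.

Now fix pairwise eventually different functions $f_\beta:\omega_2\to\omega_2$ for $\beta<\omega_3$. For each $\sigma\in E^{\omega_2}_\omega$, fix an increasing cofinal sequence $\langle\sigma_n:n<\omega\rangle$ and a surjection $u_\sigma:\omega_1\to\sigma$. For $i<\omega_1$, put
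$$L(\sigma,i)=\{\beta<\omega_3:\forall n\ \ f_\beta(\sigma_n)\in u_\sigma[i]\}.$$
A *type* is a triple $(a,i,\varepsilon)$ with $a\in S$ and $i,\varepsilon<\delta(a)$. A countable $y\subseteq\omega_3$ without a maximum *has this type* if $y\cap\omega_2=a$, and $y\cap L(\sup a,i)$ is cofinal in $y$ with order type at most $\varepsilon$.

**Step 2.** *Let $F:\omega_3^{<\omega}\to\omega_3$, and let $\alpha\in E^{\omega_3}_\omega\setminus\omega_2$ be closed under $F$. Then some $F$-closed cofinal subset of $\alpha$ has a type.*

Choose a countable $N\prec H_\theta$ containing $F$, $\alpha$ and all the fixed data, with $a=N\cap\omega_2\in S$. Put $\sigma=\sup a$. This ordinal is closed under every function $\omega_2\to\omega_2$ in $N$. In $N$, choose a cofinal sequence $\langle\alpha_k:k<\omega\rangle$ in $\alpha$ and a bijection $v:\omega_2\to\alpha$.

All the values $f_{\alpha_k}(\sigma_n)$ are below $\sigma$. So there is a least $i<\omega_1$ such that every $\alpha_k$ belongs to $L(\sigma,i)$.

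Choose $t:\omega_2\to\omega_2$ in $N$ such that $f_{v(\zeta)}(\eta)\ne f_{v(\zeta')}(\eta)$ whenever $\zeta'<\zeta$ and $\eta\ge t(\zeta)$. For $\zeta<\sigma$, let $n(\zeta)$ be least with $\sigma_{n(\zeta)}\ge t(\zeta)$. The map
$$\zeta\longmapsto\big(n(\zeta),\,f_{v(\zeta)}(\sigma_{n(\zeta)})\big)$$
is injective on $\sigma$. Therefore $L(\sigma,i)\cap v[\sigma]$ injects into the countable set $\omega\times u_\sigma[i]$. Let $\varepsilon<\omega_1$ be the order type of $L(\sigma,i)\cap v[\sigma]$.

Both $i$ and $\varepsilon$ belong to $N(\sigma)$, so they are below $\delta(a)$ by Step 1. The set $N\cap\alpha\subseteq v[\sigma]$ is $F$-closed and has type $(a,i,\varepsilon)$.

**Step 3.** *Fix pairwise disjoint stationary sets $E_\xi\subseteq E^{\omega_3}_\omega$ for $\xi<\omega_1$. The set $S'$ of all $y$ that have a type and satisfy $\sup y\in E_{\delta(y)}$ is stationary.*

Fix $F:\omega_3^{<\omega}\to\omega_3$. For each type $(a,i,\varepsilon)$, let I and II alternately play ordinals $\gamma_n,\beta_n<\omega_3$. Let $y$ be the $F$-closure of $a\cup\{\beta_n:n<\omega\}$. Player II wins if $\gamma_n\le\beta_n\in L(\sup a,i)$ for all $n$, and
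$$y\cap\omega_2=a,\qquad\operatorname{otp}(y\cap L(\sup a,i))\le\varepsilon.$$
The payoff set is Borel in the product of the discrete topologies. Indeed, $y$ is enumerated by countably many terms, each depending on finitely many moves, and having order type at most a fixed countable ordinal is a Borel condition. By Martin's theorem, Borel games on any set of moves are determined [14, Theorem 20.5].

Suppose I has a winning strategy for every type. There are at most $\omega_2$ types, so some $\alpha$ as in Step 2 is closed under all these strategies. Take the set $y$ and the type $(a,i,\varepsilon)$ given by Step 2. Player II defeats the corresponding strategy by playing within $y\cap L(\sup a,i)$, a contradiction.

So II has a winning strategy for some type $(a,i,\varepsilon)$. Choose $\alpha\in E_{\delta(a)}\setminus\omega_2$ closed under $F$ and this strategy, and let I play cofinally in $\alpha$. The resulting $y$ is an $F$-closed member of $S'$.

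**Step 4.** By $\mathrm{WRP}(\omega_3)$, the set $S'$ reflects to some $W$. Members of $S'$ with different values of $\delta$ have different suprema, so $\operatorname{cf}(\sup W)=\omega_1$. Since $S$ reflects to $W\cap\omega_2$, the ordinal $\sigma=\rho(W)$ has cofinality $\omega$. Thus club many $y\in[W]^\omega$ satisfy $\rho(y)=\sigma$.

By Fodor's lemma, there are fixed $i,\varepsilon<\omega_1$ such that, for stationarily many $y\in[W]^\omega$, the set $y\cap L(\sigma,i)$ is cofinal in $y$ and has order type at most $\varepsilon$. Hence $W\cap L(\sigma,i)$ is cofinal in $W$, and so is uncountable. Yet each of its countable subsets has order type at most $\varepsilon$. This is a contradiction. ∎

## References

1. R. E. Beaudoin, *Strong analogues of Martin's axiom imply Axiom R*, J. Symbolic Logic 52 (1987).
2. S. Cox, *Chang's Conjecture and semiproperness of nonreasonable posets*, Monatsh. Math. 187 (2018).
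3. S. Cox, *Forcing axioms, approachability, and stationary set reflection*, arXiv:1807.06129.
4. S. Cox, *Filtration games and potentially projective modules*, arXiv:2010.00184.
5. J. Cummings, *Iterated forcing and elementary embeddings*, in Handbook of Set Theory, Springer, 2010.
6. Q. Feng, T. Jech and J. Zapletal, *On the structure of stationary sets*, arXiv:math/0311514.
7. M. Foreman, *Ideals and generic elementary embeddings*, in Handbook of Set Theory, Springer, 2010.
8. M. Foreman, M. Magidor and S. Shelah, *Martin's Maximum, saturated ideals, and nonregular ultrafilters I*, Ann. of Math. 127 (1988).
9. M. Foreman and S. Todorčević, *A new Löwenheim–Skolem theorem*, Trans. Amer. Math. Soc. 357 (2005).
10. S. Fuchino and T. Usuba, *A reflection principle formulated in terms of games*, RIMS Kôkyûroku 1895 (2014).
11. B. König, P. Larson and Y. Yoshinobu, *Guessing clubs in the generalized club filter*, Fund. Math. 195 (2007).
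12. J. Krueger, *Internal approachability and reflection*, J. Math. Log. 8 (2008).
13. J. Krueger, *On the weak reflection principle*, Trans. Amer. Math. Soc. 363 (2011).
14. A. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.
15. S. Shelah, *Cardinal Arithmetic*, Oxford University Press, 1994.
16. B. Veličković, *Forcing axioms and stationary sets*, Adv. Math. 94 (1992).
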